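# Quantized capacity of an overflowing dipolar exciton trap at high magnetic fields

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many dipolar excitons a large electrostatic trap retains when it overflows in a strong perpendicular magnetic field. We treat the many-body problem of electrons and holes in the lowest Landau level, including spin, without a mean-field approximation. For every layer separation and every Zeeman splitting, we prove that the capacity is exactly one pair per flux quantum, $eB/h$, throughout an explicit window of trap depths. For closely spaced layers, we obtain both edges of this plateau exactly, even at zero Zeeman splitting, where an isolated layer would be charged by skyrmions. The lower edge defines a critical field. The capacity grows linearly up to this field and, in the limit of small separation, falls as $B^{-1/2}$ beyond it. For the GaAs device in which the overflow was discovered, the model gives $1.69\cdot10^{11}$ cm⁻² at 7 T for all depths between about 15 and 26.5 meV.

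---

Electrostatic traps are a standard route to dense ensembles of dipolar excitons in coupled quantum wells, and a perpendicular magnetic field helps to load them [1]. Dietl *et al.* found that such a trap can overflow [2]. Their exciton density rises up to $B^{**}=7$ T and decreases afterwards. At $B^{**}$, the emission energy no longer depends on the trap depth. They attributed this to a repulsion that compensates the trapping potential, with all carriers in the lowest Landau level (LLL). Their density is inferred from a capacitor formula whose correlation factor lies between 0.1 and 0.6. Refined calibrations treat the excitons as structureless dipoles [3,4], which is not adequate near one pair per flux quantum. The capacity of the trap has therefore remained open.

In the LLL, the ground state is known exactly at zero layer separation, where the excitons do not interact [5,6]. At finite separation, the chemical potential has been calculated in Hartree-Fock theory [7,8] and for dilute ensembles [9]; see Ref. [10] for a recent account. Mean-field theory predicts incompressible states at integer filling [11], and quantum Hall states of electron-hole bilayers have been observed [12]. The corresponding phase boundary of the biased $\nu=2$ electron bilayer has been obtained from Hartree-Fock and effective spin theories [13]. These methods cannot exclude that correlated states enter first and narrow or remove a plateau. The concern is real: a single layer with weak Zeeman splitting is charged by skyrmions, at as little as half the Hartree-Fock energy [14,15].

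In this manuscript, we prove that the plateau exists at every layer separation. For closely spaced layers, we also prove that no correlated state, whatever its spin or size, enters before a single exciton does. The Hartree-Fock edges are then the exact edges of the many-body problem. This second result is a genuine two-layer effect. It rests on an inequality that bounds the spin twist within one layer by the fluctuations of the total charge of both layers.

We consider two thin layers at distance $d>0$, without tunneling, and project onto the LLL. Lengths are in units of $l_B=(\hbar/eB)^{1/2}$ and energies in units of $E_C=e^2/4\pi\epsilon_r\epsilon_0l_B$. The orbitals $|m\rangle$, $m\ge0$, have the ladder operator $b$, and $T_{\mathbf q}$ denotes the magnetic translations. We abbreviate $x=q^2/2$, $\int_q=\int d^2q/2\pi$ and $\int_r=\int d^2r/2\pi$. For an orbital operator $F$, we define

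$$F^e=\sum F_{mm'}c^\dagger_{m\sigma}c_{m'\sigma},\qquad F^h=\sum F_{mm'}h^\dagger_{m'\sigma}h_{m\sigma},\qquad F^c=F^e-F^h,$$

where $c$ and $h$ annihilate electrons and holes. The density $\rho_a$ of carrier type $a=e,h$ has the Fourier components $e^{-x/2}T^a_{\mathbf q}$. We split the intralayer interaction as $1/q=u+w$, with the interlayer part $u=e^{-qd}/q$ and $w=(1-e^{-qd})/q$. An isolated exciton at rest has the binding energy

$$E_d=\int_q u\,e^{-x}=\sqrt{\pi/2}\;e^{d^2/2}\,\mathrm{erfc}(d/\sqrt2).$$

We measure energies from $N$ such excitons outside the trap. The projected Hamiltonian of $N$ pairs is then

$$K=H_c+\sum_{a=e,h}\Big(W_a+Z_aN_{a\downarrow}-\int\Delta_a(\mathbf r)\rho_a(\mathbf r)\,d^2r\Big),\tag{1}$$

$$H_c=\tfrac12\int_q u\,e^{-x}\,T^{c\dagger}_{\mathbf q}T^c_{\mathbf q}\ \ge0,\qquad W_a=\tfrac12\int_q w\,e^{-x}\big(T^{a\dagger}_{\mathbf q}T^a_{\mathbf q}-N\big).$$

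Here, $Z_a\ge0$ are the Zeeman splittings, $\downarrow$ labels the upper spin level, and $Z=Z_e+Z_h$.

The trap is a disc $\Omega$ threaded by $M$ flux quanta. The potentials $\Delta_a(\mathbf r)$ equal constants $\Delta_a$ inside and vanish outside. In a rim of fixed width, they may take arbitrary bounded values, which allows for parasitic in-plane fields. The trap depth is $\Delta=\Delta_e+\Delta_h$.

To make the trap overflow, we supply $N\ge2M$ pairs, at least as many as its LLL can take. Let $E(N)$ be the infimum of $K$. We consider any sequence of states with $\langle K\rangle\le E(N)+o(M)$ as $M\to\infty$, and let $\nu$ be any limit point of $M^{-1}\int_\Omega\langle\rho_a\rangle d^2r$. We show below that electrons and holes give the same value. The capacity per area is $\nu\,eB/h$.

The results involve two energies, with $E_0=\sqrt{\pi/2}$:

$$\xi=\tfrac12\int_q w\,e^{-x}=\frac{E_0-E_d}{2},\qquad \gamma=\tfrac12\int_q x\,w\,e^{-x}=\frac{E_0+d-(1+d^2)E_d}{4}.\tag{2}$$

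For the interaction $w$, they are the energies of a bare carrier and of a large skyrmion [14]. We further set

$$\Delta_c=2d-2\xi,\qquad\Delta_-=2d-4\xi,\qquad\Delta_+=2d+Z,\qquad\Gamma_a=\min(\xi,\gamma+Z_a).$$

We establish three statements.

**(i)** For every $d$, the capacity is $\nu=1$ whenever

$$\Delta_c-\Gamma_e-\Gamma_h<\Delta<\Delta_c+\Gamma_e+\Gamma_h+Z.\tag{3}$$

The quantization is local: $M^{-1}\int_\Omega|\langle\rho_a\rangle-1/2\pi|\,d^2r\to0$. States with an excess energy of at most $\eta M$ obey $|\nu-1|\le\eta/g$, where $g$ is the distance from $\Delta$ to the nearer end of the window.

**(ii)** There is a universal $d_0>0$ such that, for $d\le d_0$, statement (i) holds with $\Gamma_e=\Gamma_h=\xi$ for all $Z_a\ge0$. The window is then

$$2d-2(E_0-E_d)<\Delta<2d+Z.\tag{4}$$

By (i), the same window applies at any $d$ if both $Z_a\ge\xi-\gamma$. It cannot be enlarged: at every $d$, one has $\nu<1$ for $\Delta<\Delta_-$ and $\nu>1$ for $\Delta>\Delta_+$.

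**(iii)** For $\Delta=\theta\Delta_-$ with fixed $0<\theta<1$, the capacity tends to $\nu=\theta$ as $d\to0$.

The linear law in (iii) is the known Hartree-Fock one [7,8]. We include its proof because it completes the field dependence.

We begin by expressing $W_a$ through carrier numbers in discs of orbitals. This adapts to the LLL the decomposition of Fefferman and de la Llave [16,17], which was applied to quantum dots in Ref. [18]. Let $L_j=L_j^{(1)}(x)$ be the associated Laguerre polynomials, with $L_{-1}=0$. For $s>0$ and $j\ge-1$, define

$$y_j=s\int_0^\infty e^{-st}\Big(\frac{t}{1+t}\Big)^{j+1}dt .$$

These numbers decrease strictly from $y_{-1}=1$, and faster than any power of $j$. The functions $\phi_j=[t/(1+t)]^{j+1}$ obey $\phi_j'=(j+1)(\phi_{j-1}-2\phi_j+\phi_{j+1})$. Together with the Laguerre recurrence, this gives for $j\ge0$

$$y_{j+1}+y_{j-1}=\Big(2+\frac{s}{j+1}\Big)y_j,\qquad L_{j+1}+L_{j-1}=\Big(2-\frac{x}{j+1}\Big)L_j .$$

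Hence, $\Lambda_j=y_jL_{j+1}-y_{j+1}L_j$ satisfies $\Lambda_{-1}=1$ and

$$\Lambda_{j-1}-\Lambda_j=\frac{(s+x)y_jL_j}{j+1},\qquad\Lambda_{j-1}+\Lambda_j=(y_{j-1}-y_{j+1})L_j+y_j(L_{j+1}-L_{j-1}).$$

We multiply these two relations and sum over $j$. The sum telescopes, and the boundary terms vanish because $|L_j|\le(j+1)e^{x/2}$. The result is

$$\frac1{s+x}=\sum_{j\ge0}\Big[\frac{y_j(y_{j-1}-y_{j+1})}{j+1}L_j^2+\Big(\frac{y_j^2}{j+1}-\frac{y_{j+1}^2}{j+2}\Big)L_jL_{j+1}\Big].\tag{5}$$

All coefficients are positive. Since $w=\pi^{-1}\int_0^\infty(1-\cos kd)(x+k^2/2)^{-1}dk$, integrating Eq. (5) with $s=k^2/2$ yields

$$\tfrac12w=\sum_j\big(\alpha_jL_j^2+\beta_jL_jL_{j+1}\big),\qquad\alpha_j,\beta_j>0.\tag{6}$$

At $x=0$, where $L_j=j+1$ and $w=d$, all terms are positive. This gives the first of the following sum rules, and with it absolute convergence at every $x$:

$$\frac d2=\sum_j(j+1)\big[(j+1)\alpha_j+(j+2)\beta_j\big],\qquad\xi=\sum_j(j+1)(\alpha_j+\beta_j),\qquad\gamma=\sum_j(j+1)\alpha_j .\tag{7}$$

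The other two follow from $\int_0^\infty e^{-x}L_jL_k\,dx=\min(j,k)+1$ and $\int_0^\infty xe^{-x}L_jL_k\,dx=(j+1)\delta_{jk}$. The first of these integrals also shows that Eq. (6) converges in $L^1(e^{-x}dx)$.

For a trace-class operator $F$, let $\hat F(\mathbf q)=\mathrm{Tr}\,FT_{-\mathbf q}$, and let $F_{\mathbf r}$ be its translate to the point $\mathbf r$. Plancherel's formula reads

$$\int_rF_{\mathbf r}\otimes G_{\mathbf r}=\int_q\hat F(\mathbf q)\,\hat G(-\mathbf q)\,T_{\mathbf q}\otimes T_{-\mathbf q}.\tag{8}$$

The projector $\Pi_j$ onto the orbitals $0,\dots,j$ has $\hat\Pi_j=e^{-x/2}L_j$. Let $N_j(\mathbf r)$ count the carriers of one layer in these orbitals, centered at $\mathbf r$, so that $\rho_a=N_0/2\pi$. Equations (6) and (8) give

$$W_a=\int_r\sum_j\big[\alpha_jN_j(N_j-1)+\beta_jN_j(N_{j+1}-1)\big].\tag{9}$$

Every term is a nonnegative operator, because $N_{j+1}\ge N_j$ are commuting integers.

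An upper bound on $E(N)$ follows from the paired states

$$\prod_\sigma\prod_{m<M}\big(\sqrt{1-\nu_\sigma}+\sqrt{\nu_\sigma}\,c^\dagger_{m\sigma}h^\dagger_{m\sigma}\big)|\mathrm{vac}\rangle .$$

In these states, $\langle T^{c\dagger}_{\mathbf q}T^c_{\mathbf q}\rangle=(\nu_\uparrow+\nu_\downarrow)\|[T_{\mathbf q},\Pi_{M-1}]\|^2_{\rm HS}$. The orbital index of $T_{\mathbf q}|m\rangle$ has mean $m+x$ and variance $(2m+1)x$. By Chebyshev's inequality, the squared Hilbert-Schmidt norm is $O(\sqrt M)$ at fixed $\mathbf q$. It never exceeds $2M$, so dominated convergence gives $\langle H_c\rangle=o(M)$. The same estimate shows that all but $O(\sqrt M)$ carriers lie in $\Omega$.

The orbitals are occupied independently, so the terms of $W_a$ scale as $\nu_\sigma\nu_{\sigma'}$. For a fully occupied spin component, we use $N_{j\sigma}\le j+1$ and $\int_rN_{j\sigma}=(j+1)M$ in Eq. (9). By Eq. (7), the equal-spin energy is at most $M(d/2-\xi)$ and the opposite-spin energy is at most $Md$.

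Since $K$ conserves the pair number, some component with a fixed number of at most $2M$ pairs has no higher energy. We add the missing pairs in the state $M'^{-1/2}\sum_{m<M'}c^\dagger_{m\uparrow}h^\dagger_{m\uparrow}|\mathrm{vac}\rangle$, whose energy vanishes as $M'\to\infty$ by the estimate above. Translating them far apart removes all cross terms by the Riemann-Lebesgue lemma. Thus,

$$\limsup\frac{E(N)}M\le\frac{\Delta_-}{2}(\nu_\uparrow^2+\nu_\downarrow^2)+2d\,\nu_\uparrow\nu_\downarrow+Z\nu_\downarrow-\Delta(\nu_\uparrow+\nu_\downarrow).\tag{10}$$

For one filled spin level, $(\nu_\uparrow,\nu_\downarrow)=(1,0)$, the right-hand side is $e_1=d-2\xi-\Delta$.

For the lower bound, we average the given state over all positions in $\Omega$ and all orientations, and let $M\to\infty$. Along a subsequence, the averages converge to a state $\omega$ on the fermionic observables that conserve both carrier numbers. The boundary of $\Omega$ has vanishing relative weight, so $\omega$ is invariant under translations and rotations. The translations act irreducibly on the orbitals, so each orbital has the same mean occupation $\nu_{a\sigma}$. We set $\nu_a=\nu_{a\uparrow}+\nu_{a\downarrow}$.

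We choose the subsequence such that $\langle H_c\rangle/M$ converges to some $\chi$. This limit is finite, because the other terms of $K$ are bounded below by $-O(M)$. Plancherel's formula and the definition of $H_c$ imply

$$\omega(F^{c\dagger}F^c)\le2\chi\,\sup_{\mathbf q}\frac{|\hat F(\mathbf q)|^2e^{x}}{u(q)}.\tag{11}$$

For $F=(1-\tau)\tau^{b^\dagger b}$ with $0<\tau<1$, one has $\hat F=e^{-x/2}e^{-x\tau/(1-\tau)}$ and $\omega(F^c)=\nu_e-\nu_h$. The supremum vanishes as $\tau\to1$. Hence $\nu_e=\nu_h=\nu$, however the depth is divided between the two carriers.

We call $F$ *Gaussian* if it is a translate of a polynomial in $b,b^\dagger$ times $\tau^{b^\dagger b}$. The polynomial only multiplies $\hat F$ by a polynomial in $\mathbf q$, and the translation by a phase. For each Gaussian $F$, the supremum in Eq. (11) is therefore bounded uniformly in $d\le1$ and in the translation.

Next, we drop the nonnegative contributions to Eq. (9) and to the Zeeman energy from outside $\Omega$. The rim contributes $O(\sqrt M)$. By Fatou's lemma,

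$$\liminf\frac{\langle K\rangle}M\ \ge\ e:=\chi+\sum_a(p_a+Z_a\nu_{a\downarrow})-\Delta\nu,\tag{12}$$

where $p_a$ is the expectation in $\omega$ of the integrand of Eq. (9). We put $\delta=\nu-1$ and $S_j=N_j-(j+1)$, so that $\omega(S_j)=(j+1)\delta$. Expanding with Eq. (7) gives

$$p_a=\frac d2-\xi+(d-\xi)\delta+\Phi_a,\qquad\Phi_a=\sum_j\big[\alpha_j\,\omega(S_j^2)+\beta_j\,\omega(S_jS_{j+1})\big].\tag{13}$$

We now bound $\Phi_a$. Let $\varsigma=+1$ for $\delta\ge0$ and $\varsigma=-1$ otherwise. For $\varsigma=+1$, let $I_m$ project onto orbital $m$ being empty. For $\varsigma=-1$, let it project onto orbital $m$ being doubly occupied. We write $D_m=\omega(I_m)$, suppressing the layer index.

The $S_j$ are commuting integers. By the Pauli principle, $|S_0|\le1$ and $|S_{j+1}-S_j|\le1$. Consequently,

$$S_j^2\ge\varsigma S_j,\qquad S_0^2=\varsigma S_0+2I_0,\qquad S_jS_{j+1}\ge0,\qquad S_jS_{j+1}\ge\varsigma S_j-I_{j+1}.$$

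The third relation holds because neighboring $S_j$ cannot have opposite signs. For the fourth, note that $S_j(S_{j+1}-\varsigma)$ is negative only if $S_j=\varsigma$ and $S_{j+1}=0$. It then equals $-1$, and $I_{j+1}=1$.

We combine the last two relations with weights $1-\lambda$ and $\lambda\in[0,1]$. With Eq. (7), this gives

$$\Phi_a\ge\gamma|\delta|+2\alpha_0D_0+\lambda\Big[(\xi-\gamma)|\delta|-\sum_j\beta_jD_{j+1}\Big].\tag{14}$$

For $\lambda=0$, Eq. (14) plays the role of the Belavin-Polyakov bound [19]. The last sum bounds the energy that spin textures can gain over bare carriers.

The Zeeman energy pays for part of this gain. We have $\nu_{a\downarrow}=\max(\delta,0)+\kappa$, with $\kappa=1-\nu_{a\uparrow}$ for $\varsigma=+1$ and $\kappa=\nu_{a\downarrow}$ for $\varsigma=-1$. In both cases, $\kappa\ge D_m$ for all $m$. Moreover, $\sum_j\beta_j\le\xi-\gamma$. For $\lambda=\min\{1,Z_a/(\xi-\gamma)\}$, the term $Z_a\kappa$ therefore absorbs the last sum in Eq. (14). Adding both layers, we find

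$$e-e_1\ \ge\ (\Delta_c-\Delta)\delta+Z\max(\delta,0)+(\Gamma_e+\Gamma_h)|\delta|+\alpha_0(D_0^e+D_0^h).\tag{15}$$

Inside the window (3), the right-hand side is at least $g|\delta|+\alpha_0(D_0^e+D_0^h)$. By Eqs. (10) and (12), the left-hand side is at most $\eta$. For $\eta=0$, we conclude that $\delta=0$ and $\omega(S_0^2)=2D_0=0$. Since $|2\pi\langle\rho_a\rangle-1|\le\langle S_0^2\rangle$ at every point, this proves (i).

So far, $H_c$ has only enforced neutrality. To reach the exact edges without Zeeman energy, we show that in each layer

$$D_m\le A_*\,m\,(D_0+\chi)\qquad(m\ge1,\ d\le1),\tag{16}$$

with a universal constant $A_*$. The idea is to pull a spin-singlet pair apart along a path generated by total-charge operators, at a cost controlled by $\chi$. It is similar in spirit to the path estimates for the Heisenberg ferromagnet [20]. Below, $A$ denotes universal constants whose value may change.

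We treat the electrons and $\varsigma=-1$. For a symmetric two-particle orbital wave function $\Psi$, let $B(\Psi)=\sum\overline{\Psi}_{mm'}c_{m\uparrow}c_{m'\downarrow}$ and $O(\Psi)=B^\dagger B$. The positive form $\Psi\mapsto\omega(O(\Psi))$ is invariant under translations and rotations. As for pseudopotentials [21], it is therefore the identity in the center-of-mass index and diagonal in the relative angular momentum $\ell$. We call its eigenvalues $P_\ell\ge0$, where $\ell$ is even. Expanding $|m\rangle\otimes|m\rangle$ in center-of-mass and relative states gives

$$D_m=\sum_{i=0}^m4^{-m}\binom{2i}{i}\binom{2m-2i}{m-i}P_{2i}\ \le\ \sum_{i=0}^m\frac{P_{2i}}{\sqrt{(i+1)(m-i+1)}},\tag{17}$$

and in particular $D_0=P_0$.

For real $z\ge0$, let $a=b-z$, and let $|k\rangle_z$ be the number states of $a$. We define

$$f_z=\frac{b^\dagger|0\rangle_z}{\sqrt{1+z^2}},\qquad\Psi_z=\frac{|0\rangle\otimes f_z+f_z\otimes|0\rangle}{\sqrt2},\qquad G(z)=\omega\big(O(\Psi_z)\big).$$

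The orbital $f_z$ starts at $|1\rangle$, moves outwards, and always remains orthogonal to $|0\rangle$. The state $\Psi_0$ has $\ell=0$, so $G(0)=D_0$. The motion is generated by the anti-Hermitian operator

$$X_z=\frac{b^\dagger Yb}{1+z^2},\qquad Y=a^\dagger(1-a^\dagger a)\,2^{-a^\dagger a}-\text{h.c.}$$

Indeed, $X_z|0\rangle=0$ because $b|0\rangle=0$. Furthermore, $Y|0\rangle_z=|1\rangle_z$, $Y|1\rangle_z=-|0\rangle_z$, and $bb^\dagger|0\rangle_z=(1+z^2)|0\rangle_z+z|1\rangle_z$. Using $\partial_z|0\rangle_z=|1\rangle_z$, we obtain

$$X_zf_z=(1+z^2)^{-3/2}\,b^\dagger\big[(1+z^2)|1\rangle_z-z|0\rangle_z\big]=\partial_zf_z .$$

Hole operators commute with $O$. We may therefore use the total-charge generator:

$$\partial_zO(\Psi_z)=[X_z^c,O(\Psi_z)].$$

Now, $(1+z^2)X_z=a^\dagger Ya+z(a^\dagger Y+Ya)+z^2Y$. Thus, $X_z$ is a combination of translates of three fixed Gaussian operators, with coefficients at most one. Equation (11) gives $\omega(X_z^{c\dagger}X_z^c)\le A\chi$, uniformly in $z$. Since $\|B(\Psi_z)\|^2\le2$, we also have $O^2\le2O$. The Cauchy-Schwarz inequality yields $|G'|\le A\sqrt{\chi G}$, and integration gives

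$$G(z)\le2D_0+Az^2\chi .\tag{18}$$

To convert this into a bound on $P_\ell$, we expand $\Psi_z$ in relative states:

$$G(z)=2\sum_{k\ge1}|\langle k|f_z\rangle|^2\sum_{\ell\ \rm even}\binom k\ell2^{-k}P_\ell .$$

The distribution $|\langle k|f_z\rangle|^2$ is a mixture of two Poisson distributions of mean $z^2$, shifted by one and by two. The binomial factor keeps each of the $k$ quanta with probability $1/2$. This halves the Poisson mean, and it discards the extra quanta with probability at least $1/4$. Hence,

$$G(z)\ge\frac12\sum_{\ell\ \rm even}e^{-z^2/2}\frac{(z^2/2)^\ell}{\ell!}P_\ell .$$

We choose $z^2/2=(n+1)^2$ with integer $n\ge0$. By Stirling's formula, the Poisson weight is at least $1/[A(n+1)]$ throughout the block $n^2\le\ell<(n+1)^2$. With Eq. (18),

$$\sum_{n^2\le\ell<(n+1)^2}P_\ell\le A(n+1)^3(D_0+\chi).$$

Let $n_*=\lfloor\sqrt{2m}\rfloor$. For $\ell=2i\le2m$ in block $n$, we have $i+1\ge(n+1)^2/4$ and $m-i+1\ge\frac12\max\{1,n_*(n_*-n-1)\}$. Equation (17) becomes

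$$D_m\le A(D_0+\chi)\sum_{n=0}^{n_*}\frac{(n+1)^2}{\sqrt{\max\{1,n_*(n_*-n-1)\}}}\le4A\,(n_*+1)^2(D_0+\chi).$$

This is Eq. (16). For $\varsigma=+1$, the same steps apply with $O=BB^\dagger$. They also apply to the holes, because $X_z$ is real and antisymmetric, so that $X_z^c$ acts on hole and electron orbitals in the same way.

We can now prove (ii). By Eqs. (7) and (16),

$$\sum_j\beta_jD_{j+1}\le A_*(\xi-\gamma)(D_0+\chi).$$

For small $d$, Eq. (2) gives

$$\xi=\frac d2-\frac{E_0d^2}4+O(d^3),\qquad\gamma=\frac d2-\frac{3E_0d^2}8+O(d^3).$$

Equation (7) also implies

$$\frac d2-\xi=\sum_j\big[j(j+1)\alpha_j+(j+1)^2\beta_j\big],\tag{19}$$

so that $\alpha_0\ge\gamma-(d/2-\xi)=d/2-O(d^2)$. In contrast, $\xi-\gamma=O(d^2)$. Hence, there is a $d_0\in(0,1]$ such that $A_*(\xi-\gamma)\le\min(\alpha_0,1/2)$ for all $d\le d_0$. Equation (14) with $\lambda=1$ then gives

$$\Phi_a\ge\xi|\delta|+\alpha_0D_0-\chi/2 .$$

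The term $\chi$ in Eq. (12) compensates the two losses of $\chi/2$. Equation (15) thus holds with $\Gamma_e=\Gamma_h=\xi$, without any help from the Zeeman energy. This proves the window (4).

To see that its edges are sharp, we differentiate the right-hand side of Eq. (10) at $(1,0)$. The derivatives with respect to $\nu_\uparrow$ and $\nu_\downarrow$ are $\Delta_--\Delta$ and $\Delta_+-\Delta$. For $\Delta<\Delta_-$ or $\Delta>\Delta_+$, a trial state therefore lies below $e_1$, so $e<e_1$. Equation (15) then forces $(\Delta_c-\Delta)\delta<0$. Since $\Delta_-<\Delta_c<\Delta_+$, we find $\nu<1$ in the first case and $\nu>1$ in the second. This completes (ii).

For (iii), Eq. (10) with $(\nu_\uparrow,\nu_\downarrow)=(\theta,0)$ gives $e\le-\theta^2\Delta_-/2$. In particular, $\chi\le2\Delta\to0$ as $d\to0$. Let $\omega_*$ be a limit point of the states $\omega$, with filling $\nu_*$. By Eq. (11), $\omega_*(F^{c\dagger}F^c)=0$ for all Gaussian $F$. This extends to all finite matrices $F$, because $b^{\dagger m}\tau^{b^\dagger b}b^{m'}$ tends to a multiple of $|m\rangle\langle m'|$ in trace norm as $\tau\to0$.

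Consequently, $\omega_*$ is invariant under finite permutations of the orbitals. The occupations $n_m$ of one layer thus have a common correlation $\omega_*(n_mn_{m'})=t$ for all $m\ne m'$. From

$$(j+1)^2\nu_*^2\le\omega_*(N_j^2)\le j(j+1)t+4(j+1),$$

we obtain $t\ge\nu_*^2$ by letting $j\to\infty$. The two products in Eq. (9) therefore have expectations of at least $j(j+1)\nu_*^2$ and $(j+1)^2\nu_*^2$.

It remains to check that no weight in Eq. (19) escapes to large $j$. Its terms have the form $\int(1-\cos kd)g_j(k)\,dk$, with $g_j\ge0$ independent of $d$. Fatou's lemma and $d/2-\xi=O(d^2)$ give $\sum_j\int k^2g_j\,dk<\infty$. Since $1-\cos kd\le k^2d^2/2$, the tails of Eq. (19) are uniformly small compared with $d^2$.

With $d/2-\xi=\Delta_-/4$, we conclude that $\liminf p_a/\Delta_-\ge\nu_*^2/4$. Equation (12) then gives $\nu_*^2-2\theta\nu_*\le-\theta^2$. Hence $\nu_*=\theta$, which proves (iii).

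These results determine the field dependence of the capacity at a fixed depth. In physical units, $\Delta_-$ increases with the field, so the condition $\Delta_-=\Delta$ defines a unique critical field $B_c$. Whenever the window (4) applies, this is exactly the field at which the capacity leaves the line $eB/h$. For closely spaced layers, $\Delta_-\simeq\sqrt{\pi/2}\,E_C(d/l_B)^2\propto B^{3/2}$. At a fixed ratio $B/B_c\ne1$, statements (ii) and (iii) give for the trapped density

$$\frac{n(B)}{eB_c/h}\ \longrightarrow\ \min\Big\{\frac B{B_c},\ \Big(\frac{B_c}B\Big)^{1/2}\Big\}\qquad(d/l_B\to0).\tag{20}$$

The density of an overflowing trap thus rises and then falls with the field, as reported in Ref. [2]. No change of the lifetime is needed for this. The peak occurs where one spin level is exactly filled.

For a quantitative illustration, we take the parameters of Ref. [2]: $d=12$ nm, $\epsilon_r=12.9$ and $B=7$ T. They give $d/l_B=1.24$, $E_C=11.5$ meV, $2\xi=0.671$ and $2\gamma=0.509$. Even at zero Zeeman splitting, the window (3) extends from 14.9 to 26.6 meV. The true edges then lie between 13.0 and 14.9 meV, and between 26.6 and 28.5 meV. The deepest trap of Ref. [2] has a gate voltage difference of 0.6 V across 370 nm, or $\Delta=19.5$ meV, and lies inside the window. Its capacity in the model is $eB/h=1.69\cdot10^{11}$ cm⁻², with no correlation factor. The estimate in Ref. [2] is roughly $2.6\cdot10^{11}$ cm⁻².

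This comparison is not a fit. The model omits Landau level mixing, the well width, screening by the gates and the short-range electron-hole exchange. In this sample, $E_C$ is comparable to the cyclotron energies, so the corrections may be sizable. Moreover, the model makes the capacity independent of the depth, but not the critical field. It therefore does not explain why one value of $B^{**}$ was observed for all depths.

We have not evaluated $d_0$, and the proof is likely to give a small value. Some restriction on $d$ is to be expected at zero Zeeman splitting. Two distant large skyrmions, one in each layer, cost $E_0/2$ [14]. This is less than the corresponding exciton energy $2\xi$ once $d/l_B>1.09$.

In summary, we prove that an overflowing dipolar exciton trap in the LLL holds exactly one pair per flux quantum over a finite range of depths. This holds at every layer separation and Zeeman splitting, and it is insensitive to in-plane fields at the rim. For closely spaced layers, the energy of total-charge fluctuations outweighs any gain from spin textures, and the plateau extends exactly from $2d-2(E_0-E_d)$ to $2d+Z$. Its lower edge fixes the field at which the capacity peaks in the limit of small separation. Within its window, the overflow provides a density standard that depends only on $e$, $h$ and $B$.
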